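# A short proof of Hölder stability for the cubic wave equation with local data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lu and Zhang proved that the local source-to-solution map of $\Box u+Vu+hu^3=f$ determines $h$ and $V$ with Hölder stability. We give a short proof based on the energy inequality and Fourier inversion. The product of three almost parallel waves approximates an arbitrary Fourier mode, so the data determine $hw$ for a backward linear wave $w$. A high-frequency $w$ then gives $h$, and the equation for a fixed $w$ gives $V$. The proof needs fewer hypotheses and yields better exponents. A short supplement raises both exponents to any number below $1$.

## 1. Introduction

Write $x=(t,x')\in\mathbb R^{1+3}$ and $\Box=\partial_t^2-\Delta$. Fix $T>0$, radii $\rho>\rho_1>\rho_2>0$ and times $0<t_1<t_2<T/2$. Put

$$M=(0,T)\times\mathbb R^3,\qquad \mho=(0,T)\times\{|x'|<\rho\},$$

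$$K_j=\{t_j\le t\le T-t_j,\ \ |x'|\le\rho_j+\min(t-t_j,\,T-t_j-t)\},\qquad j=1,2.$$

The sets $K_2\subset K_1$ are the closed diamonds $\overline{\mathbb D_2}\subset\overline{\mathbb D_1}$ of [4]. For smooth $V$ and $h$, consider

$$\Box u+Vu+hu^3=f\ \text{ in }M,\qquad u=0\ \text{ for }t\le0.\tag{1}$$

Fix $s\ge4$ and let $\mathscr H^s=\bigcap_{0\le j\le s}C^j\big((0,T);H^{s-j}(\{|x'|<\rho\})\big)$. For a small $\varrho>0$, the source-to-solution map $\mathcal P(f)=u|_\mho$ is defined for sources in $\mho$ with $\|f\|_{\mathscr H^s}\le\varrho$. A tilde marks objects belonging to a second pair $(\tilde V,\tilde h)$.

### Previous results

To our knowledge, the best stability result for this problem is the following.

**Theorem A** (Chen–Lu–Zhang [4, Theorem 1.1]). *Suppose that $h,\tilde h$ do not vanish, that the two pairs of coefficients agree in $\mho$, and that $\|\mathcal P(f)-\tilde{\mathcal P}(f)\|_{\mathscr H^s}\le\delta$ whenever $\|f\|_{\mathscr H^s}\le\varrho$, where $0<\delta<\varrho$. Then, with $E=\|h-\tilde h\|_{L^\infty(K_1)}$,*

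$$E\lesssim\delta^{\frac2{15(s+2)}},\qquad \|V-\tilde V\|_{L^\infty(K_2)}\lesssim\Big((\delta^{2/5}+E)^{\frac2{(3s+7)(6s+5)}}+E\Big)^{1/2}.\tag{2}$$

The proof in [4] is the only one we know. It builds on the higher order linearization of Kurylev–Lassas–Uhlmann [8] and the three-wave interaction of Chen–Lassas–Oksanen–Paternain [3]. It uses paired conormal distributions, a lower order symbol calculus, stationary phase and a truncated light-ray transform.

For $h=1$, Feizmohammadi and Oksanen [6] had proved uniqueness of $V$ without microlocal analysis. They extract ray integrals of $V$ from the subleading amplitudes of four geometric optics solutions, by successive limits in frequency, beam width and angle. The more recent uniqueness theorems [5, 9] also find the potential in a subleading term. Hölder stability for the nonlinear coefficient from boundary data was proved in [10, 11].

### What is new

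**Theorem 1.** *Let $V,\tilde V,h,\tilde h$ be smooth and let $\delta>0$. Suppose that*

$$\|\mathcal P(f)-\tilde{\mathcal P}(f)\|_{L^2(\mho)}\le\delta\quad\text{for all real }f\in C_c^\infty(\mho)\text{ with }\|f\|_{\mathscr H^s}\le\varrho.\tag{3}$$

*Let $m\ge0$ be an integer and $0<\alpha<1/(6s+8)$. Then*

$$\|h-\tilde h\|_{C^m(K_1)}\le C\delta^\alpha.$$

*If $h$ has no zero in $K_1$, then also*

$$\|V-\tilde V\|_{C^m(K_1)}\le C\delta^\alpha.$$

The constant depends only on $T,\rho,\rho_1,t_1,s,\varrho,m,\alpha$ and on bounds for finitely many derivatives of the coefficients on a fixed compact set. In the second estimate it also depends on $\min_{K_1}|h|$. The implicit constants in [4] likewise depend on bounds for the coefficients and their derivatives.

**Theorem 1 implies Theorem A.** Take $m=0$ and $\alpha=\frac2{15(s+2)}$, which is allowed because $12s+16<15s+30$. This gives the first estimate in (2). For $\delta\le1$, the right side of the second estimate is at least $\delta^{2/(5(3s+7)(6s+5))}\ge\delta^\alpha$. For $\delta>1$ that estimate is trivial.

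The main contribution is the proof, which occupies Section 2. The data give the integrals $\int hv_1v_2v_3w$, where the $v_j$ are forward linear waves and $w$ is a backward one. We choose the $v_j$ so that their product is close to $e^{ik\cdot x}a^3$, where $a$ is a known function and $k\in\mathbb R^4$ is arbitrary. Fourier inversion then gives $hw$, and both coefficients follow by division.

This argument needs no microlocal analysis, subleading amplitudes, shrinking beams or ray transforms. It also does not require the coefficients to agree in $\mho$.

Section 3, which is not needed for Theorem A, adds Richardson extrapolation and proves the following.

**Theorem 2.** *Theorem 1 holds for every $\alpha\in(0,1)$.*

### Sources of the ideas

Quantitative linearization comes from [10, 4], and pairing with a backward wave is as in [6]. The gain of one power of the frequency in Lemma 2 is classical; see [12]. Obtaining Fourier modes from products of solutions is the idea of Calderón [2] and Sylvester–Uhlmann [13]. Tilting two directions symmetrically comes from [3]. Three beams along one geodesic were used in [7, 1] to obtain weighted ray transforms. The formula $V=(f-\Box v)/v$ is used inside $\mho$ in [6]; here we are able to use it throughout the diamond.

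## 2. Proof of Theorem 1

We may assume $\delta\le1$. All waves below are supported in $|x'|\le\rho+T$, so we may also assume that the coefficients have compact support. Unmarked norms and integrals are over $M$. Constants may depend on exponents and orders of differentiation, but never on $\delta$, on frequencies or on directions.

Let $L=\Box+V$. Let $QF$ and $Q^*F$ solve $Lv=F$ with zero Cauchy data at $t=0$ and at $t=T$, respectively. We use the following textbook facts about the linear wave equation:

- Sources in $C_c^\infty(\mho)$ give smooth solutions, and $\int g\,QF=\int F\,Q^*g$.
- $Q$ is bounded on the Banach algebra $X=C([0,T];H^2(\mathbb R^3))$.
- The energy inequality holds for $Q$, and likewise for $Q^*$:

$$\|QF\|_{L^2}+\|\partial_tQF\|_{L^2}\le C\|F\|_{L^2}.\tag{4}$$

### Step 1. Linearization

**Lemma 1.** *Let $0<\theta<1$ and let $f_1,f_2,f_3,g\in C_c^\infty(\mho)$ be complex valued. Put $v_j=Qf_j$ and $w=Q^*g$. Then*

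$$\Big|\int\big(hv_1v_2v_3w-\tilde h\tilde v_1\tilde v_2\tilde v_3\tilde w\big)\Big|\le C\delta^\theta\|g\|_{L^2}\prod_{j=1}^3\|f_j\|_{\mathscr H^s}.$$

*Proof.* By multilinearity we may assume that the $f_j$ are real and that the four norms on the right equal $1$.

Equation (1) reads $u+Q(hu^3)=Qf$. The left side is a polynomial map on $X$ whose derivative at $0$ is the identity. By the inverse function theorem, $u$ is a smooth function of small $f\in X$, with bounded derivatives, and

$$u=Qf-Q\big(h(Qf)^3\big)+O(\|f\|_X^5).$$

On a fixed small ball about $0\in\mathbb R^3$, define

$$\Phi(\varepsilon)=\int_\mho g\,(\mathcal P-\tilde{\mathcal P})(\varepsilon_1f_1+\varepsilon_2f_2+\varepsilon_3f_3).$$

Then $\|\Phi\|_{C^N}\le C_N$ for every $N$, and $|\Phi|\le\delta$ by (3). The integral in the lemma equals $-\frac16\partial_{\varepsilon_1}\partial_{\varepsilon_2}\partial_{\varepsilon_3}\Phi(0)$. Now apply the standard interpolation inequality on a ball,

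$$\|\Phi\|_{C^3}\le C\|\Phi\|_{C^0}^{1-3/N}\|\Phi\|_{C^N}^{3/N},$$

with $1-3/N\ge\theta$. ∎

### Step 2. Plane waves

Fix $c>0$ and $0\le\psi\in C_c^\infty(\mho)$ such that $\psi=1$ within distance $2c$ of the cylinder

$$Z=[t_1,T-t_1]\times\{|x'|\le\rho_1\}.$$

For $\omega\in S^2$ and real $\lambda$ with $|\lambda|\ge1$, put

$$\varphi_\omega=t-\omega\cdot x',\qquad f_{\lambda,\omega}=2i\lambda\,\psi\,e^{i\lambda\varphi_\omega}.$$

These are the only sources we insert in Lemma 1. They do not depend on the coefficients, and

$$\|f_{\lambda,\omega}\|_{\mathscr H^s}\le C|\lambda|^{s+1},\qquad\|f_{\lambda,\omega}\|_{L^2}\le C|\lambda|.$$

Define the amplitudes $b_{\lambda,\omega}$ and $b^*_{\lambda,\omega}$ by

$$Qf_{\lambda,\omega}=e^{i\lambda\varphi_\omega}b_{\lambda,\omega},\qquad -Q^*f_{\lambda,\omega}=e^{i\lambda\varphi_\omega}b^*_{\lambda,\omega},$$

and let

$$a_\omega(x)=\int_0^\infty\psi\big(x-r(1,\omega)\big)\,dr,\qquad a^*_\omega(x)=\int_0^\infty\psi\big(x+r(1,\omega)\big)\,dr.$$

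The last two functions are smooth in $(x,\omega)$ and independent of $V$.

**Lemma 2.** *For every $m$,*

$$\|b_{\lambda,\omega}-a_\omega\|_{C^m}+\|b^*_{\lambda,\omega}-a^*_\omega\|_{C^m}\le C/|\lambda|.$$

*Proof.* Let

$$L_\lambda=e^{-i\lambda\varphi_\omega}Le^{i\lambda\varphi_\omega}=L+2i\lambda(\partial_t+\omega\cdot\nabla).$$

Let $R\in C^\infty(\overline M)$ have bounded support and vanish near $t=0$. We claim that

$$\|R\|_{H^m}+\|(\partial_t+i\lambda)R\|_{H^m}\le C\|L_\lambda R\|_{H^m}.$$

For $m=0$ this is (4) with $QF=e^{i\lambda\varphi_\omega}R$. The general case follows by induction, on applying the case $m=0$ to $\partial^\gamma R$. Indeed, $[L_\lambda,\partial^\gamma]=[V,\partial^\gamma]$ has order less than $|\gamma|$ and does not involve $\lambda$.

Since $i\lambda R=(\partial_t+i\lambda)R-\partial_tR$, the claim gives $|\lambda|\,\|R\|_{H^m}\le C\|L_\lambda R\|_{H^{m+1}}$. By Sobolev embedding,

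$$\|R\|_{C^m}\le C|\lambda|^{-1}\|L_\lambda R\|_{H^{m+4}}.\tag{5}$$

Now $L_\lambda b_{\lambda,\omega}=2i\lambda\psi$ and $(\partial_t+\omega\cdot\nabla)a_\omega=\psi$. Hence $L_\lambda(b_{\lambda,\omega}-a_\omega)=-La_\omega$, which is independent of $\lambda$, and (5) applies.

The backward case is the same, with $R$ vanishing near $t=T$ and $(\partial_t+\omega\cdot\nabla)a_\omega^*=-\psi$. ∎

### Step 3. Three waves make any Fourier mode

For $k=(k_0,k')\in\mathbb R^4$, write $k\cdot x=k_0t-k'\cdot x'$, and let $|k|$ be the Euclidean norm.

**Lemma 3.** *Let $\omega\in S^2$, $k\in\mathbb R^4$ and $\tau\ge1+|k|$. There are $\omega_j\in S^2$ and $\lambda_j\in\mathbb R$, independent of $V$ and with $\tau\le|\lambda_j|\le3\tau$, such that the waves $v_j=Qf_{\lambda_j,\omega_j}$ satisfy*

$$\big\|v_1v_2v_3-e^{ik\cdot x}a_\omega^3\big\|_{L^\infty}\le C\,\frac{1+|k|}\tau.$$

*Proof.* Suppose first that $k_0\ge k'\cdot\omega$. Put

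$$p=2\tau\omega-k',\qquad\lambda=\tfrac12(k_0+|p|).$$

Since $2\tau-k_0\le p\cdot\omega\le|p|\le2\tau+|k'|$, we have $\tau\le\lambda\le\tau+|k|$. Define $\beta\in[0,\pi/3]$ by $\cos\beta=\tau/\lambda$. Fix a unit vector $\omega^\perp$ orthogonal to $\omega$, and set

$$\lambda_1=\lambda_2=\lambda,\qquad\omega_{1,2}=\omega\cos\beta\pm\omega^\perp\sin\beta,\qquad\lambda_3=-|p|,\qquad\omega_3=p/|p|.$$

Then $\sum\lambda_j=k_0$ and $\sum\lambda_j\omega_j=2\tau\omega-p=k'$. In other words,

$$\sum_j\lambda_j\varphi_{\omega_j}=k\cdot x.$$

If $k_0<k'\cdot\omega$, make this construction for $-k$ and then change the signs of the $\lambda_j$. In both cases Lemma 2 gives

$$v_1v_2v_3=e^{ik\cdot x}a_{\omega_1}a_{\omega_2}a_{\omega_3}+O(1/\tau).$$

We have $|\omega_3-\omega|\le C|k|/\tau$ and $\beta^2\le C(1-\cos\beta)\le C|k|/\tau$. The product $a_{\omega_1}a_{\omega_2}$ is a smooth even function of $\beta$, so it equals $a_\omega^2+O(\beta^2)$. The lemma follows. ∎

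### Step 4. Fourier inversion

Given $\omega\in S^2$ and $\sigma\ge1$, put

$$B_\sigma=b^*_{\sigma,-\omega},\qquad w_\sigma=-Q^*f_{\sigma,-\omega}=e^{i\sigma\varphi_{-\omega}}B_\sigma,\qquad F_\sigma=a_\omega^3\,(hB_\sigma-\tilde h\tilde B_\sigma).$$

**Lemma 4.** *For every $m$, we have $\|F_\sigma\|_{C^m}\le C\sigma\delta^{2\alpha}$.*

*Proof.* The function $a_\omega$ vanishes near $t=0$, and $B_\sigma,\tilde B_\sigma$ vanish near $t=T$. Thus $F_\sigma\in C_c^\infty(M)$. By Lemma 2 its derivatives are bounded uniformly in $\sigma$. So $\hat F_\sigma(\zeta)=\int e^{i\zeta\cdot x}F_\sigma$ satisfies

$$|\hat F_\sigma(\zeta)|\le C_n(1+|\zeta|)^{-n}\quad\text{for every }n.\tag{6}$$

Define $\theta\in(0,1)$ by $\theta^2=(6s+8)\alpha$. With $k=\zeta-\sigma(1,-\omega)$ we have $1+|k|\le3\sigma(1+|\zeta|)$ and

$$\hat F_\sigma(\zeta)=\int e^{ik\cdot x}a_\omega^3\,hw_\sigma-\int e^{ik\cdot x}a_\omega^3\,\tilde h\tilde w_\sigma.$$

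Use Lemma 3 to replace $e^{ik\cdot x}a_\omega^3$ by $v_1v_2v_3$ in the first integral and by $\tilde v_1\tilde v_2\tilde v_3$ in the second. Since $w_\sigma$ and $\tilde w_\sigma$ are uniformly bounded in $L^1$, Lemma 1 gives

$$|\hat F_\sigma(\zeta)|\le C\Big(\frac{1+|k|}\tau+\sigma\tau^{3s+3}\delta^\theta\Big)\tag{7}$$

for $\tau\ge1+|k|$. For $0<\tau<1+|k|$, (7) holds trivially by (6). Taking $\tau=\delta^{-\theta/(3s+4)}$ yields

$$|\hat F_\sigma(\zeta)|\le C\sigma(1+|\zeta|)\,\delta^{\theta/(3s+4)}.$$

Multiply the $\theta$-th power of this inequality by the $(1-\theta)$-th power of (6). For $n$ large we obtain

$$|\hat F_\sigma(\zeta)|\le C\sigma\delta^{2\alpha}(1+|\zeta|)^{-m-5}.$$

Fourier inversion finishes the proof. ∎

### Step 5. Reading off $h$ and $V$

Let $y=(t,x')\in K_1$. Choose $\omega$ with $x'=|x'|\omega$, and put $d=\max(|x'|-\rho_1,0)$. By the definition of $K_1$, both $y-d(1,\omega)$ and $y+d(1,-\omega)$ lie in $Z$. Hence

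$$a_\omega(y)\ge c,\qquad a^*_{-\omega}(y)\ge c.$$

Write $|G|_m=\max_{|\gamma|\le m}|\partial^\gamma G(y)|$. By the quotient rule, dividing $G$ by a function that has bounded derivatives and is bounded away from zero at $y$ increases $|G|_m$ by at most a constant factor.

*The coefficient $h$.* By Lemma 2,

$$a_\omega^3a^*_{-\omega}(h-\tilde h)=F_\sigma+O(1/\sigma)\quad\text{in }C^m.$$

Lemma 4 with $\sigma=\delta^{-\alpha}$ therefore gives, for every $m$,

$$|h-\tilde h|_m\le C(\sigma\delta^{2\alpha}+\sigma^{-1})\le C\delta^\alpha.$$

*The potential $V$.* Now fix $\sigma$, independently of $\delta$ and $y$, so large that $|\tilde w_\sigma(y)|\ge c/2$. This is possible by Lemma 2. The waves $w=w_\sigma$ and $\tilde w=\tilde w_\sigma$ have the same source, so $Lw=\tilde L\tilde w$. We thus have the two identities

$$(V-\tilde V)\tilde w=L(\tilde w-w),\qquad h(w-\tilde w)=(hw-\tilde h\tilde w)-(h-\tilde h)\tilde w.$$

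Dividing by $\tilde w$, $h$ and $a_\omega^3$, we conclude that

$$|V-\tilde V|_m\le C|w-\tilde w|_{m+2}\le C\big(|F_\sigma|_{m+2}+|h-\tilde h|_{m+2}\big).\tag{8}$$

The right side is at most $C\delta^\alpha$. All constants are independent of $y\in K_1$, so Theorem 1 is proved, and with it Theorem A. ∎

## 3. Supplement: proof of Theorem 2

The exponent above is limited by the errors of order $1/\tau$ and $1/\sigma$. We cancel them by combining several frequencies.

Fix an integer $N>6s+9$. By Lagrange interpolation at the nodes $1,\frac12,\dots,\frac1N$, there are numbers $c_1,\dots,c_N$, depending only on $N$, such that

$$P(0)=\sum_{l=1}^Nc_l\,P\Big(\frac1{l\tau}\Big)\tag{9}$$

for every $\tau>0$ and every polynomial $P$ of degree less than $N$.

**Expansion of the amplitudes.** Put $a_{\omega,0}=a_\omega$ and

$$a_{\omega,j+1}(x)=\frac i2\int_0^\infty(La_{\omega,j})\big(x-r(1,\omega)\big)\,dr,\qquad A_{\lambda,\omega}=\sum_{j<N}\lambda^{-j}a_{\omega,j}.$$

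The $a_{\omega,j}$ are smooth in $(x,\omega)$ and vanish near $t=0$. They satisfy $2i(\partial_t+\omega\cdot\nabla)a_{\omega,j+1}=-La_{\omega,j}$, so

$$L_\lambda(b_{\lambda,\omega}-A_{\lambda,\omega})=-\lambda^{1-N}La_{\omega,N-1}.$$

By (5),

$$\|b_{\lambda,\omega}-A_{\lambda,\omega}\|_{C^m}\le C|\lambda|^{-N}.\tag{10}$$

The backward amplitude has an expansion of the same form, with leading term $a^*_\omega$. Hence (9) gives

$$\Big\|\sum_lc_lF_{l\sigma}-a_\omega^3a^*_{-\omega}(h-\tilde h)\Big\|_{C^m}\le C\sigma^{-N}.\tag{11}$$

**Extrapolation in $\tau$.** In the construction of Lemma 3, put $\varepsilon=1/\tau$ and $\kappa=k/\tau$. We treat the case $k_0\ge k'\cdot\omega$; the other differs only by signs. The function

$$\mu=\lambda/\tau=\tfrac12\big(\kappa_0+|2\omega-\kappa'|\big)$$

is smooth and positive on $|\kappa|\le1$. Therefore $1/\lambda_j$, $\omega_3$ and $\sin^2\beta=1-\mu^{-2}$ are given by smooth functions of $(\varepsilon,\kappa)$ on $|\varepsilon|,|\kappa|\le1$.

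The product $A_{\lambda,\omega_1}A_{\lambda,\omega_2}$ is a polynomial in $1/\lambda$ whose coefficients are smooth even functions of $\sin\beta$. Up to an error $O(\sin^{2N}\beta)=O(|\kappa|^N)$, it is therefore a polynomial in $1/\lambda$ and $\sin^2\beta$. By (10) and Taylor's formula at $(\varepsilon,\kappa)=0$,

$$e^{-ik\cdot x}v_1v_2v_3=P(1/\tau)+O\Big(\Big(\frac{1+|k|}\tau\Big)^N\Big)\quad\text{uniformly on }M.$$

Here $P$ is a polynomial of degree less than $N$ with $P(0)=a_\omega^3$. Its coefficients depend on $x,k,\omega$ and $V$, but not on $\tau$.

Apply this with $\tau,2\tau,\dots,N\tau$ and sum with the weights $c_l$, which are the same for $V$ and $\tilde V$. By (9), the argument for (7) now gives

$$|\hat F_\sigma(\zeta)|\le C\Big(\Big(\frac{1+|k|}\tau\Big)^N+\sigma\tau^{3s+3}\delta^\theta\Big)$$

for all $\tau>0$ and any fixed $\theta\in(0,1)$. With $\theta=1-1/N$ and $\tau=\sigma\delta^{-1/N}$, the right side is at most

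$$C(1+|\zeta|)^N\sigma^{3s+4}\delta^{1-(3s+4)/N}.$$

Combining this with (6) exactly as in Lemma 4, we get

$$\|F_\sigma\|_{C^m}\le C\sigma^{3s+4}\delta^{1-(3s+5)/N}.\tag{12}$$

**Conclusion.** Choose $y$ and $\omega$ as in Step 5. Taking $\sigma=\delta^{-1/N}$ in (11) and applying (12) to each $F_{l\sigma}$ gives

$$|h-\tilde h|_m\le C\delta^{1-(6s+9)/N}\quad\text{for every }m.$$

If $h$ has no zero in $K_1$, then (8) and (12), with $\sigma$ fixed, give the same bound for $|V-\tilde V|_m$. Since $N$ can be taken arbitrarily large, Theorem 2 follows. ∎
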